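\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\def\real{\mathbb R}
\def\Prob{\mathbb P}
\def\Exp{\mathbb E}
\def\vertexset{{\mathcal V}}
\def\domain{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}

\title{\bf Every Way Back from Infinity: \\
The Construction Problem for \\
Markov Chains on Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
The construction problem for continuous time Markov chains asks for all transition semigroups with a given matrix of finite rates. The classical solutions assume that the exit boundary is finite. Here the problem is solved with no hypothesis on the boundary or the graph, and without symmetry. The solutions of the backward equation are put in explicit one to one correspondence with sequences of boundary functions, each chosen freely between zero and a bound computed from its predecessors. The same is done for the solutions which conserve probability. The semigroups also correspond to the maximal boundary conditions obeying the maximum principle. On locally finite graphs the solutions of both Kolmogorov equations are classified by a version of Hopf's boundary lemma.
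\end{abstract}

\section{Introduction}

A particle diffusing through a network with ever smaller branches can cross infinitely many edges in a finite time. The transition rates say nothing about what it does next, so a model of the network is incomplete until a boundary condition has been chosen. The purpose of this work is to find all the choices.

Let $Q$ be a matrix of finite transition rates on a countable set. The \emph{construction problem} asks for all substochastic semigroups $P(t)$ with $P'(0)=Q$. In the principal case, when the rows of $Q$ sum to zero, these are the semigroups which solve the first of Kolmogorov's backward and forward equations
\begin{equation} \label{kolm}
P'(t) = QP(t), \qquad P'(t) = P(t)Q .
\end{equation}
A resistance network with conductances $C(x,y)$ and vertex weights $\mu$ gives the example $Q=-\Delta_\mu$, where
\[ \Delta_\mu u(x) = \frac{1}{\mu(x)} \sum_{y \sim x} C(x,y)(u(x)-u(y)). \]
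For such networks Carlson \cite{Carlson} constructed a family of solutions by making a closed part of the metric boundary absorbing and the remainder reflecting.

Feller \cite{Feller40} showed that a minimal solution always exists. Doob \cite{Doob} found others by restarting the chain after each explosion. Feller \cite{Feller57} then introduced the exit and entrance boundaries and proposed to classify solutions by lateral conditions. When the exit boundary has finitely many points this program was completed by Williams \cite{Williams}, Chung \cite{Chung}, Dynkin \cite{Dynkin} and Yang \cite{Yang}. That hypothesis fails for the binary tree, whose exit boundary is typically a continuum. The symmetric solutions can be described by Dirichlet forms on a boundary \cite{Silverstein,KLSS}; see \cite{KLS} for a recent survey.

For general matrices there are approximation theorems. Wang's method for birth and death processes \cite{WangYang,Li}, extended by Hou and Guo \cite{HouGuo}, represents a chain as a limit of chains which restart in a finite set. Freedman \cite{Freedman} represents it as a limit of finite chains, and Gwynne and Sung \cite{GS} construct the reflecting walk in a similar way. To produce all chains by such a method one must find all solutions of an infinite system of nonlinear consistency equations, and then decide which of them converge. To the author's knowledge no parametrization has been available for a general exit boundary. The present work uses the same approximations. It solves the consistency equations completely, in a normalization which makes convergence automatic.

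The second section recalls the exit boundary and its Dirichlet problem. The third section describes a semigroup by the span of the columns of one resolvent matrix, and establishes a compactness property. The main results are in the fourth section.

\thmref{maximal} concerns linear spaces of bounded functions $u$ for which $(I-Q)u$ has finite support. Call such a space admissible if each member with a positive supremum attains it. The solutions of the backward equation correspond exactly to the maximal admissible spaces. Thus the maximum principle is the only obstruction to realizing a boundary condition, and no range condition has to be checked.

\thmref{free} lists these solutions. They correspond one to one with the sequences of measurable functions $\beta_1,\beta_2,\dots$ on the exit boundary such that
\[ 0 \le \beta_n \le m_n(\beta_1,\dots,\beta_{n-1}), \]
where $m_n$ is explicit. There is no compatibility equation, and no regularity or summability requirement. The semigroup is a limit of exponentials of explicit finite matrices, and \thmref{lateral} gives the lateral condition defining its generator. \thmref{honest} gives equally free parameters for the solutions which conserve probability.

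For locally finite graphs, \thmref{hopf} classifies the solutions of both equations \eqref{kolm} and determines which finite strings of parameters lead to them. Finally, \thmref{general} treats semigroups which violate the backward equation, so that every semigroup with $P'(0)=Q$ is obtained for every matrix of finite rates. In these last two results the parameters are subject to explicit side conditions.

Several ideas have a history. The passage from a maximum principle to a semigroup goes back to Hunt \cite{Hunt}. \thmref{maximal} is an analogue of Phillips' theorem on maximal dissipative operators in Hilbert space \cite{Phillips}, and is related in spirit to Markov selection for martingale problems \cite[Ch.~4]{EK}. The successive choice of the $\beta_n$ is modeled on Schur's algorithm for bounded analytic functions. The recursion \eqref{refine} for partitions of unity also occurs in the work of Lazar and Lindenstrauss \cite{LL}.

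\section{Explosive graphs}

The material in this section is classical in substance. Proofs are included because no irreducibility or local finiteness is assumed.

\subsection{The exit boundary}

The vertex set is $\vertexset=\{1,2,\dots\}$, and $F_n=\{1,\dots,n\}$. The real functions with finite support form the space $\domain_K$. The indicator of $y$, as a row or a column, is $\delta_y$. A \emph{rate matrix} $Q$ has real entries, with $Q(x,y)\ge0$ for $x\ne y$ and
\[ s(x) := \sum_{y\ne x}Q(x,y) \le q(x) := -Q(x,x). \]
The killing rate is $c=q-s$, and $Q$ is \emph{conservative} if $c=0$. Put $L=I-Q$, so that for bounded $u$
\begin{equation} \label{Ldef}
Lu(x) = (1+c(x))u(x) + \sum_{y\ne x} Q(x,y)(u(x)-u(y)).
\end{equation}

Let $X_0,X_1,\dots$ be the jump chain. Its transition probabilities are $p(x,y)=Q(x,y)/s(x)$ for $y\ne x$, except that $p(x,x)=1$ if $s(x)=0$. Write $\Prob_x$ for its law when $X_0=x$, $\cF_k$ for its filtration, and $\sigma$ for the shift on paths. With $a=s/(1+q)<1$, equation \eqref{Ldef} becomes
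\begin{equation} \label{mean}
u(x) = (1-a(x))\frac{Lu(x)}{1+c(x)} + a(x)\sum_y p(x,y)u(y).
\end{equation}

The \emph{exit boundary} is the set of paths
\[ \partial = \Bigl\{ \sum_k (1-a(X_k)) < \infty \Bigr\}, \]
equipped with the $\sigma$-field of shift invariant events. For conservative $Q$ these are the paths along which the continuous time chain explodes. The space $L^\infty(\partial)$ consists of the bounded measurable functions on $\partial$ with $\varphi\circ\sigma=\varphi$. Equalities and inequalities between them are understood to hold $\Prob_x$ almost surely for every $x$.

Put $W_k=\prod_{i<k}a(X_i)$ and $W=\lim W_k$. A path in $\partial$ visits each vertex only finitely often, so almost surely it avoids the absorbing vertices, where $a=0$. Consequently $W>0$ almost surely on $\partial$, while $W=0$ off $\partial$.

\subsection{Function theory}

Let $\cM$ be the space of bounded functions $u$ on $\vertexset$ for which $Lu/(1+c)$ is bounded. It contains the constants.

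\begin{lem} \label{trace}
If $u\in\cM$, the boundary value $\gamma u=\lim_k u(X_k)$ exists almost surely on $\partial$, and $\gamma u\in L^\infty(\partial)$.
\end{lem}

\begin{proof}
By \eqref{mean},
\begin{equation} \label{mart}
W_k u(X_k) + \sum_{i<k}(W_i-W_{i+1})\frac{Lu(X_i)}{1+c(X_i)}
\end{equation}
is a bounded martingale. The series converges absolutely, so $u(X_k)$ converges almost surely where $W>0$. The function $\limsup u(X_k)$ is a shift invariant version of the limit.
\end{proof}

\begin{thm} \label{dirichlet}
Suppose $F\subset\vertexset$ is finite, $g:F\to\real$, $f/(1+c)$ is bounded on $\vertexset\setminus F$, and $\varphi\in L^\infty(\partial)$. There is a unique $u\in\cM$ with
\[ u=g \text{ on } F, \qquad Lu=f \text{ off } F, \qquad \gamma u=\varphi. \]
If $g$, $f$ and $\varphi$ are nonnegative, so is $u$.
\end{thm}

\begin{proof}
Let $T=\inf\{k\ge0: X_k\in F\}$, extend $\varphi$ by zero off $\partial$, and define the bounded random variable
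\[ Z = \sum_{i<T}(W_i-W_{i+1})\frac{f(X_i)}{1+c(X_i)}
 + 1_{\{T<\infty\}}W_T\, g(X_T) + 1_{\{T=\infty\}}W\varphi . \]
Stopping \eqref{mart} at $T$ shows that any solution satisfies $u(x)=\Exp_x Z$. This gives uniqueness and positivity.

Now define $u(x)=\Exp_xZ$, so $u=g$ on $F$. When $X_0=x\notin F$,
\[ Z=(1-a(x))\frac{f(x)}{1+c(x)}+a(x)\,Z\circ\sigma . \]
The Markov property and \eqref{mean} give $Lu=f$ off $F$, and so $u\in\cM$. On $\partial$ one has $T\circ\sigma^k=\infty$ for large $k$ and $W\circ\sigma^k\to1$. Thus $1_\partial\, Z\circ\sigma^k\to\varphi$ boundedly. Write
\[ u(X_k) = \Exp_x[1_\partial\, Z\circ\sigma^k \mid \cF_k]
 + \Exp_x[1_{\partial^c}\, Z\circ\sigma^k \mid \cF_k]. \]
The first term tends to $\varphi$ almost surely, by dominated convergence for conditional expectations along a filtration. The second is bounded by $\|Z\|_\infty\Prob_x(\partial^c\mid\cF_k)$, which tends to zero almost surely on $\partial$. Hence $\gamma u=\varphi$.
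\end{proof}

Applying the positivity statement to $m-u$ gives a maximum principle.

\begin{cor} \label{maxp}
Suppose $u\in\cM$ and $Lu=0$ off a finite set $F$. If $m\ge0$, $u\le m$ on $F$, and $\gamma u\le m$, then $u\le m$ on $\vertexset$.
\end{cor}

\section{Green matrices}

\subsection{Semigroups and admissible spaces}

A \emph{transition semigroup} is a family of nonnegative matrices $P(t)$, $t\ge0$, with row sums at most $1$, such that $P(t+t')=P(t)P(t')$ and $P(t)\to P(0)=I$ entrywise as $t\downarrow0$. Acting on row vectors, these are the strongly continuous semigroups of positive contractions on $l^1$. The \emph{Green matrix}
\[ G=\int_0^\infty e^{-t}P(t)\,dt \]
is the resolvent of the generator at $1$, so it determines $P$. The semigroup is \emph{stochastic} if $P(t)1=1$ for all $t$, or equivalently if $G1=1$. The identity $P(t)G=e^t\int_t^\infty e^{-r}P(r)\,dr$ gives the pointwise formula
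\begin{equation} \label{deriv}
\frac{d}{dt}P(t)Gf = P(t)(Gf-f), \qquad f\in\domain_K .
\end{equation}

Call $P$ a \emph{$Q$-semigroup} if the backward equation holds entrywise. For conservative $Q$ this is equivalent to $P'(0)=Q$ \cite[Ch.~1--2]{Anderson}. For every $Q$ it is equivalent to $LG=I$. One direction follows by taking the Laplace transform. In the other, $\delta_x=(\delta_xL)G$ shows that $\delta_x$ is in the domain of the generator, with image $\delta_xQ$.

\begin{lem} \label{complete}
Let $G$ be the Green matrix of any transition semigroup. If $f$ vanishes off a nonempty finite set $F$, then
\begin{equation} \label{cmp}
Gf(x) \le \max_F\,(Gf)^+, \qquad x\in\vertexset .
\end{equation}
\end{lem}

\begin{proof}
Put $u=Gf$ and assume $\sup u>0$. For $\lambda>0$ let $R$ be the resolvent at $1+\lambda$, and let $w=u+f/\lambda$. The resolvent identity gives $u=\lambda Rw$. The nonnegative matrix $\lambda R$ has row sums at most $\lambda/(1+\lambda)$, so $\sup w>\sup u$. Since $w=u$ off $F$, it follows that $\max_Fw>\sup u$. Let $\lambda\to\infty$.
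\end{proof}

Let $\cM_K$ be the space of bounded functions $u$ with $Lu\in\domain_K$. A homogeneous boundary condition selects a linear subspace $\cB\subset\cM_K$. Say that $\cB$ is \emph{admissible} if every $u\in\cB$ with $\sup u>0$ attains its supremum at a vertex. An admissible space is \emph{complete} if $L\cB=\domain_K$.

By \eqref{Ldef}, for any bounded $u$,
\begin{equation} \label{atmax}
u(x)=\sup u>0 \quad\text{implies}\quad Lu(x)\ge u(x)>0 .
\end{equation}
It follows that $L$ is one to one on an admissible space $\cB$. Moreover, if
\[ \cB_n=\{u\in\cB : Lu=0 \text{ off } F_n\}, \]
then
\begin{equation} \label{finitemax}
u \le \max_{F_n}u^+, \qquad u\in\cB_n .
\end{equation}
In particular a member of $\cB_n$ is determined by its values on $F_n$.

If $\cB$ is complete then $\dim\cB_n=n$. For each $y\in F_n$ there is therefore a unique $h_{n,y}\in\cB_n$ which equals $\delta_y$ on $F_n$. These will be called the \emph{hat functions} of $\cB$. By \eqref{finitemax} they are nonnegative, with $\sum_y h_{n,y}\le1$. Consequently
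\begin{equation} \label{Qn}
Q_n(x,y) = Qh_{n,y}(x), \qquad x,y\in F_n ,
\end{equation}
is a rate matrix on $F_n$. When convenient it is extended to $\vertexset$ by zeros.

\begin{thm} \label{green}
The map $P\mapsto\cB(P):=G\domain_K$ is a bijection from the $Q$-semigroups onto the complete admissible spaces. On $F_n\times F_n$ one has $G=(I-Q_n)^{-1}$, and for each $x$
\begin{equation} \label{limit}
\lim_{n\to\infty}\sum_y \bigl|e^{tQ_n}(x,y)-P(t)(x,y)\bigr| = 0,
\end{equation}
uniformly for $t$ in bounded intervals.
\end{thm}

\begin{proof}
For a $Q$-semigroup, the identity $LG=I$ and \lemref{complete} show that $\cB(P)$ is admissible and complete. The inverse of $L$ on this space is $G$, so the map is one to one.

Given a complete admissible $\cB$, let $G$ be the matrix whose column $y$ is the solution $u\in\cB$ of $Lu=\delta_y$. Restricting $h_{n,y}=GLh_{n,y}$ to $F_n$ shows that $G=(I-Q_n)^{-1}$ on $F_n\times F_n$. Hence $G$ is nonnegative with row sums at most $1$, and the contractions $(I-Q_n)^{-1}$ converge strongly to $G$ on row vectors in $l^1$. The range of $G$ there is dense, since it contains each $\delta_x=(\delta_xL)G$.

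Now use the Trotter--Kato theorem \cite[III.4.9]{EN}. Suppose the resolvents at $1$ of a sequence of strongly continuous contraction semigroups converge strongly to an operator with dense range. The theorem states that this operator is the resolvent at $1$ of another such semigroup, to which the given ones converge strongly and locally uniformly in $t$. This provides a transition semigroup $P$ with Green matrix $G$ which satisfies \eqref{limit}. It is a $Q$-semigroup because $LG=I$.
\end{proof}

\subsection{Compactness}

Mass may escape to infinity in an entrywise limit of semigroups, and the semigroup law can then fail. A limit of Green matrices behaves better.

\begin{cor} \label{compact}
Suppose $G^k$ are Green matrices of transition semigroups, and $LG^k\to I$ entrywise. Then a subsequence converges entrywise to the Green matrix of a $Q$-semigroup.
\end{cor}

\begin{proof}
The entries lie in $[0,1]$, so a subsequence has an entrywise limit $G$. The rows of $L$ are summable, so $LG=I$. Each inequality \eqref{cmp} involves finitely many entries and holds in the limit. Thus $G\domain_K$ is admissible and complete, and \thmref{green} applies.
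\end{proof}

\section{Boundary value problems}

\subsection{Maximal boundary conditions}

A \emph{return law of order $n$} is a vector $\pi=(\pi_0,\dots,\pi_n)$ of nonnegative functions in $L^\infty(\partial)$ with sum $1$. It defines the boundary condition
\[ \cB^\pi = \Bigl\{u\in\cM_K : \gamma u=\sum_{y=1}^n \pi_y\,u(y)\Bigr\}. \]
This is Doob's rule: after an explosion, restart at $y$ with probability $\pi_y$, and stop with probability $\pi_0$.

\begin{lem} \label{doob}
The space $\cB^\pi$ is admissible and complete.
\end{lem}

\begin{proof}
If $k\ge n$ and $u\in\cB^\pi_k$, then $\gamma u\le\max_{F_k}u^+$. \corref{maxp} gives $u\le\max_{F_k}u^+$, so $\cB^\pi$ is admissible. By \thmref{dirichlet} the values of $u\in\cB^\pi_k$ on $F_k$ may be prescribed arbitrarily, so $\dim\cB_k^\pi=k$. Being one to one, $L$ maps $\cB^\pi_k$ onto the functions supported in $F_k$.
\end{proof}

\begin{thm} \label{maximal}
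Every admissible space is contained in $\cB(P)$ for some $Q$-semigroup $P$. The map $P\mapsto\cB(P)$ is a bijection from the $Q$-semigroups onto the maximal admissible subspaces of $\cM_K$.
\end{thm}

\begin{proof}
Let $\cB$ be admissible, and fix $n$. Choose functions $u_1,\dots,u_n$ spanning $\cB_n$, and put $U=(u_1,\dots,u_n)$. By \eqref{finitemax}, almost surely on $\partial$,
\[ \xi\cdot\gamma U \le \max\{0,\ \xi\cdot U(1),\dots,\xi\cdot U(n)\} \]
for all rational vectors $\xi$, and hence for all $\xi\in\real^n$. Thus $\gamma U$ takes its values in the convex hull of $0,U(1),\dots,U(n)$.

By Carath\'eodory's theorem this hull is a finite union of simplices with vertices among these points. List the simplices, and take the barycentric coordinates of $\gamma U$ in the first one containing it. These coordinates are Borel functions of $\gamma U$. They give a return law $\pi$ with $\gamma U=\sum_{y=1}^n\pi_yU(y)$, which means that $\cB_n\subset\cB^\pi$.

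\lemref{doob} and \thmref{green} now provide a $Q$-semigroup whose Green matrix $G^n$ satisfies $G^nLu=u$ for all $u\in\cB_n$. By \corref{compact} a subsequence of the $G^n$ converges entrywise to the Green matrix $G$ of a $Q$-semigroup $P$. Each $u\in\cB$ lies in $\cB_n$ for all large $n$, and $Lu$ has finite support. Therefore $GLu=u$, and $\cB\subset\cB(P)$.

In particular a maximal admissible space is complete. Conversely a complete space is maximal, since $L$ must remain one to one on any admissible enlargement.
\end{proof}

\subsection{Free parameters}

Return laws $\pi_n=(\pi_{n,0},\dots,\pi_{n,n})$ will be constructed recursively, starting from $\pi_{0,0}=1$. Once $\pi_n$ is known, let $h_{n,y}$, for $1\le y\le n$, solve
\begin{equation} \label{hatproblem}
h_{n,y}=\delta_y \text{ on } F_n, \qquad Lh_{n,y}=0 \text{ off } F_n, \qquad \gamma h_{n,y}=\pi_{n,y}.
\end{equation}
If $T$ is the first time the jump chain is in $F_n$, the solution is
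\[ h_{n,y}(x)=\Exp_x[W_T;\ T<\infty,\ X_T=y]+\Exp_x[W\pi_{n,y};\ T=\infty]. \]
Also put $h_{n,0}=1-\sum_{y=1}^n h_{n,y}$. All these functions are nonnegative, by \thmref{dirichlet} and \corref{maxp}.

To pass from order $n-1$ to order $n$, compute the numbers
\[ b_{n,y}=h_{n-1,y}(n), \qquad 0\le y<n, \]
which are nonnegative with sum $1$, and the boundary function
\[ m_n=\min\bigl\{\pi_{n-1,y}/b_{n,y} : 0\le y<n,\ b_{n,y}>0\bigr\}. \]
Choose \emph{any} $\beta_n\in L^\infty(\partial)$ with
\begin{equation} \label{choice}
0\le\beta_n\le m_n ,
\end{equation}
and define
\begin{equation} \label{step}
\pi_{n,n}=\beta_n, \qquad \pi_{n,y}=\pi_{n-1,y}-b_{n,y}\beta_n, \quad 0\le y<n .
\end{equation}
These functions have sum $1$, and \eqref{choice} says exactly that they are nonnegative. So $\pi_n$ is a return law, and the recursion can always be continued.

A sequence $(\beta_n)$ obtained in this way is a \emph{parameter sequence}. Equivalently, $\beta_n=\theta_nm_n$, where $\theta_1,\theta_2,\dots$ are arbitrary members of $L^\infty(\partial)$ with values in $[0,1]$. The values of $\theta_n$ matter only where $m_n>0$.

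\begin{thm} \label{free}
Let $Q$ be any rate matrix. For each parameter sequence define $Q_n$ by \eqref{Qn}. Then
\[ P(t)=\lim_{n\to\infty}e^{tQ_n} \]
exists in the sense of \eqref{limit} and is a $Q$-semigroup. Its Green matrix equals $(I-Q_n)^{-1}$ on $F_n\times F_n$. Every $Q$-semigroup arises from exactly one parameter sequence.
\end{thm}

\begin{proof}
Given a parameter sequence, let $\cH_n$ be the span of $h_{n,1},\dots,h_{n,n}$. By \eqref{hatproblem} and uniqueness in \thmref{dirichlet}, $\cH_n=\cB_n^{\pi_n}$. By \lemref{doob} this space is admissible, and $L$ maps it onto the functions supported in $F_n$. The main point is the identity
\begin{equation} \label{refine}
h_{n-1,y}=h_{n,y}+b_{n,y}h_{n,n}, \qquad 1\le y<n .
\end{equation}
The two sides agree on $F_n$, are annihilated by $L$ off $F_n$, and have the same boundary values by \eqref{step}. They are equal by \thmref{dirichlet}.

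The spaces $\cH_n$ therefore increase, and their union $\cB$ is a complete admissible space. Its hat functions are the $h_{n,y}$. \thmref{green} gives the semigroup and the stated formulas. The semigroup determines its hat functions, and so determines $\beta_n=\gamma h_{n,n}$.

Conversely, let $P$ be a $Q$-semigroup, and let $h_{n,y}$ be the hat functions of $\cB(P)$. Put $h_{n,0}=1-\sum_{y=1}^nh_{n,y}$, $\pi_{n,y}=\gamma h_{n,y}$ and $b_{n,y}=h_{n-1,y}(n)$. Then $\pi_n$ is a return law and \eqref{hatproblem} holds. Identity \eqref{refine} holds because both sides belong to $\cB(P)_n$ and agree on $F_n$. Summing over $y$ shows that it also holds for $y=0$. Taking boundary values gives \eqref{step} with $\beta_n=\pi_{n,n}$, and the nonnegativity of $\pi_n$ gives \eqref{choice}. Thus $(\beta_n)$ is a parameter sequence which produces $P$.
\end{proof}

The construction has a probabilistic reading, which is not needed for the proofs. After an explosion, $\pi_{n,y}$ is the probability that the chain first meets $F_n$ at $y$, and does so before an independent exponential clock of rate $1$ rings. Because of this clock the matrices $(I-Q_n)^{-1}$ have row sums at most $1$, and no convergence condition arises.

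The same data describe the full generator on bounded functions, that is, the adjoint of the generator on $l^1$. This operator is $Q$ with domain $Gl^\infty$. Put
\[ H_nu=\sum_{y=1}^nu(y)h_{n,y}, \qquad \epsilon_n=\gamma(G1-H_nG1). \]
For a stochastic semigroup, $\epsilon_n=\pi_{n,0}$.

\begin{thm} \label{lateral}
Let $P$ be a $Q$-semigroup. A function $u$ belongs to $Gl^\infty$ if and only if $u$ and $Qu$ are bounded and, for some constant $C\ge0$,
\begin{equation} \label{latcond}
\Bigl|\gamma u-\sum_{y=1}^n\pi_{n,y}\,u(y)\Bigr|\le C\epsilon_n, \qquad n=1,2,\dots
\end{equation}
\end{thm}

\begin{proof}
Note that $LGf=f$ for all bounded $f$, by Fubini's theorem. If $0\le f\in\domain_K$, the function $w=H_nGf-Gf$ belongs to $\cB(P)$, vanishes on $F_n$, and has $Lw\le0$ off $F_n$. By admissibility and \eqref{atmax}, $w\le0$. Monotone convergence gives $H_nGf\le Gf$ for all bounded $f\ge0$. For any bounded $f$, apply this to $\|f\|_\infty\pm f$ to get
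\[ |Gf-H_nGf|\le\|f\|_\infty\,(G1-H_nG1). \]
Taking boundary values gives \eqref{latcond} for $u=Gf$.

Conversely, suppose $u$ satisfies the conditions. Then $w=u-GLu$ has $Lw=0$ and satisfies \eqref{latcond} with some constant $C$. Put $v=CG1\pm w$, so that $Lv=C$. The function $v-H_nv$ vanishes on $F_n$, has nonnegative boundary values, and satisfies $L(v-H_nv)=C$ off $F_n$. By \thmref{dirichlet} it is nonnegative. Then \eqref{Ldef} gives $L(v-H_nv)\le0$ on $F_n$, so $LH_nv\ge C1_{F_n}$. Hence
\[ v\ge H_nv=GLH_nv\ge CG1_{F_n}. \]
Letting $n\to\infty$ gives $\pm w\ge0$, and so $u=GLu$.
\end{proof}

\subsection{Conservation of probability}

Suppose $Q$ is conservative. The condition $G1=1$ involves all the parameters at once. It can be removed by applying \thmref{free} to a slightly different matrix.

Fix a vertex $o$, and let $Q^o$ be the rate matrix obtained by deleting row and column $o$. If $G^o$ is the Green matrix of a $Q^o$-semigroup, extend it by zeros in row and column $o$, and put
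\[ z=1-G^o1, \qquad \eta(y)=\delta_o(y)+\sum_{x\ne o}Q(o,x)G^o(x,y), \qquad |\eta|=\sum_y\eta(y). \]
Here $z(o)=\eta(o)=1$ and $1\le|\eta|\le1+q(o)$. Formula \eqref{rankone} below is the classical decomposition of a resolvent at a state.

\begin{thm} \label{honest}
If $Q$ is conservative, the formula
\begin{equation} \label{rankone}
G(x,y)=G^o(x,y)+z(x)\eta(y)/|\eta|
\end{equation}
gives a bijection from the set of all $Q^o$-semigroups onto the set of stochastic $Q$-semigroups. The stochastic semigroups with $P'(0)=Q$ therefore correspond one to one with the parameter sequences for $Q^o$.
\end{thm}

\begin{proof}
Start with $G^o$. Direct computation, followed by summation over $y$, gives
\begin{equation} \label{Lz}
LG^o\delta_y=\delta_y-\eta(y)\delta_o, \qquad Lz=|\eta|\,\delta_o .
\end{equation}
The matrix \eqref{rankone} therefore satisfies $LG=I$ and $G1=1$.

To check admissibility, take $f\in\domain_K$ and write $u=Gf=G^of+\alpha z$. Let $F$ consist of $o$ and the support of $f$. For $F_n\supset F$ put
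\[ u_n=\alpha+G^o(f-\alpha1_{F_n}). \]
Since $u_n(o)=\alpha$, \lemref{complete} for $G^o$ shows that $u_n$ attains its supremum on $F_n$. On $F_n\setminus F$ one has $Lu_n=0$. By \eqref{atmax} a positive supremum is attained on $F$, so $u_n\le\max_Fu_n^+$. Since $u_n\to u$ pointwise, $u\le\max_Fu^+$. By \thmref{green}, $G$ is the Green matrix of a $Q$-semigroup. The map is one to one because
\begin{equation} \label{recover}
G^o(x,y)=G(x,y)-G(x,o)G(o,y)/G(o,o).
\end{equation}

Now start with the Green matrix $G$ of a stochastic $Q$-semigroup $P$, and define $G^o$ by \eqref{recover}. Its columns lie in $\cB(P)$, vanish at $o$, and satisfy $LG^o\delta_y=\delta_y$ off $o$. They span a complete admissible space for $Q^o$, so $G^o$ is the Green matrix of a $Q^o$-semigroup. Summing \eqref{recover} over $y$ gives $z=G(\cdot,o)/G(o,o)$. Applying $L$ to \eqref{recover} and using \eqref{Lz} gives $G(o,y)=\eta(y)/|\eta|$. Thus \eqref{rankone} holds.
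\end{proof}

\subsection{The forward equation}

In this subsection $Q$ is \emph{locally finite}, meaning that each row and column has finitely many nonzero entries. Then $\domain_K\subset\cM_K$.

A $Q$-semigroup satisfies the forward equation if and only if $GL=I$, that is, $\domain_K\subset\cB(P)$. One direction follows from the Laplace transform, and the other from \eqref{deriv} with $f=L\delta_y$. If $F_n$ contains the support of $L\delta_y$, then $\delta_y\in\cB(P)$ means $h_{n,y}=\delta_y$. By \thmref{dirichlet} this is the same as $\pi_{n,y}=0$. The forward equation therefore holds exactly when, for each $y\ge1$, $\pi_{n,y}=0$ for all large $n$.

An intrinsic description is also available. For $u\in\cM_K$ let $M(u)=\|(\gamma u)^+\|_\infty$. Say that $u$ has the \emph{Hopf property} if either $M(u)=0$, or $u(x)\ge M(u)$ at infinitely many vertices. This replaces the requirement that the outward derivative be nonpositive at a positive boundary maximum. A \emph{Hopf space} is a linear subspace of $\cM_K$ whose members all have this property.

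\begin{thm} \label{hopf}
Suppose $Q$ is locally finite.
\begin{enumerate}
\item[(i)] A subspace of $\cM_K$ is contained in $\cB(P)$ for some transition semigroup $P$ solving both equations \eqref{kolm} if and only if it is a Hopf space.
\item[(ii)] The map $P\mapsto\cB(P)$ is a bijection from the solutions of both equations onto the maximal Hopf spaces.
\item[(iii)] Functions $\beta_1,\dots,\beta_n$ satisfying \eqref{choice} are the first $n$ parameters of a solution of both equations if and only if $h_{n,1},\dots,h_{n,n}$ span a Hopf space.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) it suffices, by \thmref{maximal}, to show that $\cH$ is a Hopf space if and only if $\cH+\domain_K$ is admissible. Changing finitely many values of a function affects neither its boundary values nor the Hopf property.

Suppose $\cH$ is a Hopf space and $v\in\cH+\domain_K$. Take a nonempty finite set $F$ containing the support of $Lv$. If $M(v)>0$, include in $F$ a vertex where $v\ge M(v)$. Then $\gamma v\le\max_Fv^+$, and \corref{maxp} gives $v\le\max_Fv^+$. So $\cH+\domain_K$ is admissible.

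Suppose instead that some $u\in\cH$ has $M(u)>0$, and that the set where $u\ge M(u)$ is finite. Let $v$ be zero on this set and equal to $u$ elsewhere. Then $v<M(u)$ at every vertex, while $\sup v\ge M(v)=M(u)$. The supremum is positive and is not attained. This proves (i).

By (i), a maximal Hopf space equals $\cB(P)$ for a solution of both equations. Conversely such a $\cB(P)$ is a Hopf space, and it is maximal because Hopf spaces are admissible. This proves (ii). For (iii), note that $P$ has the given initial parameters if and only if $\cB(P)$ contains the spaces $\cH_1\subset\dots\subset\cH_n$ which they define.
\end{proof}

The semigroups of \cite{Carlson} are among these solutions, since their generators are self adjoint extensions of $-\Delta_\mu$ on $\domain_K$. By \thmref{green}, a solution is symmetric with respect to $\mu$ exactly when every matrix $\mu(x)Q_n(x,y)$ is symmetric. The next result identifies the solutions of both equations with the limits of large finite networks whose outermost vertices are wired arbitrarily.

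\begin{cor}
Suppose $Q$ is locally finite. Let $A_n$ be rate matrices on $F_n$ such that each fixed row and column agrees with that of $Q$ for large $n$. Then a subsequence of $(I-A_n)^{-1}$ converges entrywise to the Green matrix of a solution of both equations. Every solution of both equations is $\lim e^{tA_n}$ for some such sequence.
\end{cor}

\begin{proof}
Each entry of $L(I-A_n)^{-1}$ and of $(I-A_n)^{-1}L$ agrees with that of $I$ for large $n$. \corref{compact} gives a limit $G$, and $GL=I$ by local finiteness. For the converse take $A_n=Q_n$. Row $x$ agrees with that of $Q$ once $F_n$ contains $x$ and its neighbors, and column $y$ does so once $h_{n,y}=\delta_y$.
\end{proof}

The following example shows how much freedom remains. On the binary tree with root $1$, give the edges from level $k-1$ to level $k$ resistance $2^{-k}$, and give the vertices of level $k$ weight $4^{-k}$. The completion is compact and weakly connected in the sense of \cite{Carlson}. At level $k\ge1$ the rate toward the parent is $8^k$, and the rate toward each child is $2\cdot8^k$. Almost every path explodes and converges to an end, so a bounded Borel function on the ends defines an element of $L^\infty(\partial)$.

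Let $S$ be the subtree rooted at a child $v$ of the root. Take $\beta_1=1/6$ on the ends of $S$. On the remaining ends let $\beta_1$ be \emph{any} Borel function with values in $[0,1/6]$. For $h=h_{1,1}$ the equation $Lh(v)=0$ gives $h(v)\ge8/41$. The function $w=(1+8^{-k})/6$ has $w(v)=3/16<8/41$, and $Lw=w-7/12<0$ at all levels $k\ge1$. Applying \thmref{dirichlet} to $(h-w)1_S$, with $F=\{1,v\}$, gives $h\ge w>1/6=M(h)$ on $S$. Since $M(-h)=0$, the multiples of $h$ form a Hopf space. Every such $\beta_1$, however irregular, is therefore the first parameter of a solution of both equations.

\subsection{Nonconservative rates}

Return to a general rate matrix $Q$. If $c\ne0$ there may be semigroups with $P'(0)=Q$ which violate the backward equation, because mass removed at a vertex can come back from infinity. They are obtained by enlarging the boundary.

For each $x$ with $c(x)>0$ introduce a boundary vertex $x^\dagger$, and let $\tilde\partial$ be $\partial$ with these atoms adjoined. A function $u\in\cM$ is now supplied with bounded values $u(x^\dagger)$. Its boundary value $\tilde\gamma u$ consists of these values and $\gamma u$. Put
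\[ \tilde Lu(x)=Lu(x)-c(x)u(x^\dagger), \]
the last term being absent if $c(x)=0$. Replacing $f(x)$ by $f(x)+c(x)\varphi(x^\dagger)$ shows that \thmref{dirichlet} holds for $\tilde L$ and $\tilde\gamma$. Since $\tilde L1=1$, so does \corref{maxp}. The recursion \eqref{hatproblem}--\eqref{step}, with $\tilde L$ and $\tilde\gamma$, therefore defines parameter sequences on $\tilde\partial$, and \eqref{refine} holds for the same reason as before.

\begin{thm} \label{general}
Let $Q$ be any rate matrix. The transition semigroups with $P'(0)=Q$ correspond one to one with the parameter sequences on $\tilde\partial$ for which
\begin{equation} \label{nojump}
\lim_{n\to\infty}\pi_{n,y}(x^\dagger)=0 \qquad \text{for all } x^\dagger \text{ and all } y\ge1 .
\end{equation}
The semigroup is given by \eqref{limit}, with
\[ Q_n(x,y)=Qh_{n,y}(x)+c(x)\pi_{n,y}(x^\dagger), \qquad x,y\in F_n . \]
\end{thm}

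\begin{proof}
Start with any parameter sequence on $\tilde\partial$. The functions $h_{n,y}$ are nonnegative with sum at most $1$, so $Q_n$ is a rate matrix. By \eqref{refine} they decrease in $n$, with limit $\delta_y$ on $\vertexset$. Hence $Q_n(x,y)$ decreases to
\[ Q_\infty(x,y)=Q(x,y)+c(x)\lim_n\pi_{n,y}(x^\dagger). \]
The functions $\tilde Lh_{n,y}$ vanish off $F_n$, and on $F_n$ they are the columns of the invertible matrix $I-Q_n$. Thus $\tilde L$ maps the increasing union of the spans $\cH_n$ bijectively onto $\domain_K$. Its inverse, restricted to $\vertexset$, is a matrix $G$ equal to $(I-Q_n)^{-1}$ on $F_n\times F_n$. As before, $(I-Q_n)^{-1}\to G$ strongly on $l^1$.

For generators of contraction semigroups, strong convergence of the resolvents at one point implies strong convergence at all $\lambda>0$, and the limits have a common range \cite[III.4.4--4.5]{EN}. That range is dense, since
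\[ \|\lambda\delta_x(\lambda-Q_n)^{-1}-\delta_x\|_1
 =\|\delta_xQ_n(\lambda-Q_n)^{-1}\|_1\le2q(x)/\lambda . \]
The Trotter--Kato theorem gives a transition semigroup $P=\lim e^{tQ_n}$ with Green matrix $G$.

Next we show that $P'(0)=Q_\infty$. Let $x,y\in F_k$. By \eqref{deriv} the derivative of $P(t)h_{k,y}(x)$ at $t=0$ is $Q_k(x,y)$. Since $h_{k,y}\ge\delta_y$, with equality at $x$,
\[ \limsup_{t\downarrow0}\ t^{-1}(P(t)-I)(x,y)\le Q_k(x,y), \]
and $k$ may be sent to infinity. For the lower bound let $A$ be the restriction of $Q_\infty$ to $F_k\times F_k$. The exponential is entrywise monotone on finite matrices with nonnegative entries off the diagonal. Thus $e^{tQ_n}\ge e^{tA}$ on $F_k\times F_k$ for $n\ge k$, and the same is true of $P(t)$. The lower limit is therefore at least $Q_\infty(x,y)$. Consequently $P'(0)=Q$ exactly when \eqref{nojump} holds.

Conversely, suppose $P$ is a transition semigroup with $P'(0)=Q$. Let $u=Gf$ with $f\in\domain_K$, and put $m=\sup u^+$ and $v=m-u\ge0$. Since $P(t)1\le1$, one has $P(t)v-v\le u-P(t)u$. Divide by $t$ and use Fatou's lemma and \eqref{deriv} to get $Qv\le f-u$, that is,
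\[ Lu-f\le c\,\sup u^+ . \]
The same holds for $-u$ and $-f$. Thus $u\in\cM$, and $Lu=f$ where $c=0$. Elsewhere define $u(x^\dagger)=(Lu-f)(x)/c(x)$. This extension is linear in $f$, and satisfies $\tilde Lu=f$ and $u(x^\dagger)\le\sup_\vertexset u^+$.

The extended functions with $f$ supported in $F_n$ form a space of dimension $n$. By \lemref{complete} they satisfy \eqref{finitemax}, at the boundary vertices as well as on $\vertexset$. These spaces therefore have nonnegative hat functions with sum at most $1$. The last paragraph of the proof of \thmref{free} now gives a parameter sequence on $\tilde\partial$ whose matrix is $G$. It is unique, because $G$ and the equation $\tilde Lu=f$ determine the values $u(x^\dagger)$, and hence the hat functions.
\end{proof}

\end{document}
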